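# Comultiplication and indecomposable 1-morphisms for modified quantum groups of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every symmetrizable Cartan datum, we identify the comultiplication constants of the modified quantum group $\dot{\mathbf U}$ with those of the positive part of a quantum group having one more vertex. We do this for Lusztig's canonical basis and for the basis of indecomposable 1-morphisms of the Kac–Moody 2-category. The latter basis therefore has positive comultiplication, including in non-symmetric type and in positive characteristic. We also prove that the two bases coincide in every symmetric Kac–Moody type, in characteristic zero with geometric parameters.

## 1. Introduction

### Known results

Fu [Fu] proved that the comultiplication constants of the canonical basis of $\dot{\mathbf U}(\widehat{\mathfrak{sl}}_n)$ are, up to explicit powers of $v$, comultiplication constants of $\mathbf U(\widehat{\mathfrak{sl}}_N)^+$ for $N>n$. Hence they lie in $\mathbb N[v,v^{-1}]$, as Fan and Li [FL] also showed.

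The strongest extension I know is due to Fang and He [FH1, FH2]. Using a framed Cartan datum, they prove such an identity, and positivity, in every *symmetric* type. In [FH3] they express multiplication constants through comultiplication constants, which gives the other half of Lusztig's positivity conjecture [L, 25.4.2].

The indecomposable 1-morphisms of the Khovanov–Lauda–Rouquier 2-category $\mathcal U$ give a second basis of $\dot{\mathbf U}$, called *orthodox* by Webster. It depends on a field and can differ from the canonical basis, even in type $A$ [Wi]. The two bases agree for $\mathfrak{sl}_2$ (Lauda [La]) and in finite type $ADE$ in characteristic zero (Webster [W1]). In general type, Lee [Lee] proved that their crystals are isomorphic.

### Notation

Let $(I,\cdot)$ be any Cartan datum, with $d_i=i\cdot i/2$ and $v_i=v^{d_i}$. It is *symmetric* if all $d_i=1$. We use Lusztig's notation $\mathbf f,\theta_i,r,\mathbf B,x^\pm,\tilde K_i$ from [L], and his coproduct, which is opposite to Fu's:
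$$\Delta E_i=E_i\otimes1+\tilde K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes\tilde K_{-i}+1\otimes F_i .$$
For $\zeta=\zeta'+\zeta''$ it induces $\Delta_{\zeta',\zeta''}:\dot{\mathbf U}1_\zeta\to\dot{\mathbf U}1_{\zeta'}\otimes\dot{\mathbf U}1_{\zeta''}$.

These spaces and maps, and both bases, depend on a weight $\zeta$ only through the integers $\zeta_i=\langle i,\zeta\rangle$. We may therefore fix an $X$- and $Y$-regular root datum with $X\to\mathbb Z^I$ onto. Choose $\rho\in X$ with all $\rho_i=1$. For $\nu=\sum n_i\,i\in\mathbb Z[I]\subset X$ and $\gamma\in X$, put $(\nu,\gamma)=\sum n_id_i\gamma_i$.

The *cone* over $I$ is the Cartan datum
$$\tilde I=I\sqcup\{\infty\},\qquad \infty\cdot\infty=2,\qquad i\cdot\infty=-d_i.$$
Let $\tilde{\mathbf f}$ be its algebra, with canonical basis $\tilde{\mathbf B}$, and put $\mathbf f_m=\mathbf f\,\theta_\infty^{(m)}\mathbf f\subset\tilde{\mathbf f}$.

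Let $\zeta\in X$ and $m\ge1$ be such that $\lambda=m\rho-\zeta$ is dominant. Let $V$ be the simple module of lowest weight $-\lambda$, with lowest vector $\xi$ and extremal canonical basis vectors $\xi_w$ of weight $-w\lambda$, for $w$ in the Weyl group of $I$. Let $L$ be the simple module of highest weight $m\rho$, with highest vector $\ell$. Put $M=V\otimes L$ and define
$$\pi:\dot{\mathbf U}1_\zeta\to M,\quad u\mapsto u(\xi\otimes\ell),\qquad\quad \varphi_w:\mathbf f_m\to M,\quad x\theta_\infty^{(m)}y\mapsto x^-(y^-\xi_w\otimes\ell).$$
We check in §2 that $\varphi_w$ is well defined.

Fix a field $\Bbbk$ whose characteristic divides no $d_i$. This is no restriction in symmetric type. Fix any homogeneous KLR parameters $Q_{ij}$ over $\Bbbk$, and extend them to $\tilde I$ by $Q_{i\infty}(x,z)=x-z^{d_i}$. The orthodox bases of $\dot{\mathbf U}$ and $\tilde{\mathbf f}$ consist of the bar-invariant classes of indecomposable 1-morphisms and of indecomposable projective KLR modules, respectively.

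### Results

Given bases $\mathcal B$ of $\dot{\mathbf U}$ and $\tilde{\mathcal B}$ of $\tilde{\mathbf f}$, write
$$\Delta_{\zeta',\zeta''}(b)=\sum \mathsf h(b;b',b'')\,b'\otimes b'',\qquad r(c)=\sum\mathsf f(c;c_1,c_2)\,c_1\otimes c_2 .$$
An *$(m,w)$-lift* of $b\in\mathcal B\cap\dot{\mathbf U}1_\zeta$ is an element $\tilde b\in\tilde{\mathcal B}\cap\mathbf f_m$ with $\varphi_w(\tilde b)=\pi(b)\neq0$.

**Theorem A.** Let $(I,\cdot)$ be arbitrary. Let $\mathcal B,\tilde{\mathcal B}$ be either the two canonical bases or the two orthodox bases.

1. Lifts are unique. For each sufficiently large $m$, a given $b$ has an $(m,w)$-lift for all $w$ sufficiently large in the Bruhat order.
2. Let $\tilde b,\tilde b',\tilde b''$ be lifts of $b,b',b''$ for $(m'+m'',w)$, $(m',w)$, $(m'',w)$. Let $\tilde b'$ have degree $\nu+m'\infty$, and put $\lambda''=m''\rho-\zeta''$. Then
$$\mathsf h(b;b',b'')=v^{e(\nu)}\,\mathsf f(\tilde b;\tilde b'',\tilde b'),\qquad e(\nu)=m'(\lambda''-w\lambda'',\rho)-m'm''+(\nu,w\lambda'').$$

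**Theorem B.** For every Cartan datum and every $(\Bbbk,Q)$ as above, the comultiplication constants of the orthodox basis of $\dot{\mathbf U}$ lie in $\mathbb N[v,v^{-1}]$.

**Theorem C.** Suppose that $(I,\cdot)$ is symmetric, $\operatorname{char}\Bbbk=0$, and $Q_{ij}(x,y)$ is a nonzero multiple of $(x-y)^{-i\cdot j}$ for $i\ne j$. Then the orthodox basis of $\dot{\mathbf U}$ is Lusztig's canonical basis.

To my knowledge, the following are new: Theorem A for orthodox bases, Theorem B in non-symmetric type and in positive characteristic, and Theorem C beyond finite type.

Theorems B and C imply both halves of Lusztig's conjecture, and so the positivity theorems of Fu, Fan–Li and Fang–He for multiplication and comultiplication. Theorem C gives more. Each canonical basis element is the class of an indecomposable 1-morphism, so it acts positively on the indecomposables of *every* graded Krull–Schmidt 2-representation with these parameters.

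Theorem A keeps the rank $|I|+1$ of Fu's theorem, although for $\widehat{\mathfrak{sl}}_n$ the target algebra differs from his. An extra vertex is needed in general. For $\mathfrak{sl}_2$ and $n\geq2$ one has $\mathsf h(FE1_0;1_n,1_{-n})=v^n[n]$, whereas in rank one every nonzero $\mathsf f$ is a power of $v$.

Sections 2 and 3 adapt the thickening method of Fang and He to the cone. The main new step is to lift $\varphi_w$ to a *full functor* (§§5–6). The red strands used there come from Webster [W1, W2], and the use of bubble series follows [BSW].

## 2. Thickening and the coproduct

We use the following standard facts.

- The map $\pi$ is onto. Its kernel is the left ideal generated by the $E_i^{\lambda_i+1}1_\zeta$ and $F_i^{m+1}1_\zeta$. These kernels decrease with $m$ and have zero intersection [L, 23.3, 25.2].
- The module $M$ has an antilinear involution $\Psi$ with $\Psi(un)=\bar u\Psi(n)$ and $\Psi(y\otimes\ell)=\bar y\otimes\ell$ [L, 24.3].
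- The Demazure modules $\mathbf U^-\xi_w$ increase along the Bruhat order, which is directed, and their union is $V$ [K1].

Let $\mathbf U^-$ act on $\mathbf f\otimes L$ by $F_i=\theta_i\otimes\tilde K_{-i}+1\otimes F_i$, as on the tensor product of a Verma module with $L$. Give $\mathbf f\otimes L$ the product of the forms of [L, 1.2.3, 19.1.2]. The *depth* of $y\otimes z$ is the height of $m\rho-\operatorname{wt}z$. For homogeneous $x$,
$$x^-(y\otimes\ell)=y\otimes x^-\ell+\text{terms of smaller depth}.\tag{1}$$
In particular, these elements span $\mathbf f\otimes L$.

**Lemma 1.** There is an isomorphism $\iota:\mathbf f\otimes L\to\mathbf f_m$ with $\iota(x^-(y\otimes\ell))=x\theta_\infty^{(m)}y$. It multiplies the form by $\kappa=(\theta_\infty^{(m)},\theta_\infty^{(m)})\in1+v^{-1}\mathbb Z[[v^{-1}]]$.

*Proof.* On $\tilde{\mathbf f}$, left multiplication by $\theta_i$ has adjoint $(\theta_i,\theta_i)\,{}_ir$. On $\mathbf f\otimes L$, the operator $F_i$ has adjoint $(\theta_i,\theta_i)D_i$, where
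$$D_i={}_ir\otimes\tilde K_{-i}+(v_i-v_i^{-1})\,1\otimes\tilde K_{-i}E_i.$$
Direct expansion gives $D_iF_j=v^{i\cdot j}F_jD_i+\delta_{ij}$, which is also the relation between ${}_ir$ and $\theta_j$. Moreover,
$$D_i(y\otimes\ell)=v_i^{-m}\,{}_ir(y)\otimes\ell,\qquad {}_ir(\theta_\infty^{(m)}y)=v_i^{-m}\theta_\infty^{(m)}\,{}_ir(y),$$
and $(\theta_\infty^{(m)}y,\theta_\infty^{(m)}y')=\kappa(y,y')$. Induction on the total length of monomials $x,x'$ now gives
$$(x\theta_\infty^{(m)}y,\;x'\theta_\infty^{(m)}y')=\kappa\,\big(x^-(y\otimes\ell),\;x'^-(y'\otimes\ell)\big).$$
The forms on $\tilde{\mathbf f}$ and $\mathbf f\otimes L$ have almost orthonormal bases, so they are anisotropic. Hence the two spanning families satisfy the same linear relations. ∎

Put $\mathrm{ev}_w(y)=y^-\xi_w$. Then $\varphi_w=(\mathrm{ev}_w\otimes1)\iota^{-1}$ is well defined. Its image is $\mathbf U^-\xi_w\otimes L$, and these images exhaust $M$. Both $\pi$ and $\varphi_w$ intertwine the bar involution with $\Psi$.

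Now let $\zeta=\zeta'+\zeta''$ and $m=m'+m''$, and mark the corresponding objects with primes. The vector $(\xi'\otimes\ell')\otimes(\xi''\otimes\ell'')$ is killed by $E_i^{\lambda_i+1}$ and $F_i^{m+1}$. So there is a module map $\delta:M\to M'\otimes M''$ with
$$\delta\pi=(\pi'\otimes\pi'')\Delta_{\zeta',\zeta''}.\tag{2}$$

**Lemma 2.** For $c\in\mathbf f_m$, the component of $r(c)$ of $\infty$-degrees $(m'',m')$ lies in $\mathbf f_{m''}\otimes\mathbf f_{m'}$. Write it as $\sum c_1\otimes c_2$ with homogeneous factors. Then
$$\delta\varphi_w(c)=\sum v^{e(|c_2|-m'\infty)}\,\varphi'_w(c_2)\otimes\varphi''_w(c_1).$$

*Proof.* Let $\chi:V\to V'\otimes V''$ be the module map with $\chi(\xi)=\xi'\otimes\xi''$. The formula for $\Delta(E_i^{(n)})$ gives $\chi(\xi_w)=\xi'_w\otimes\xi''_w$. Define
$$J(y'\otimes y'')=v^{m'(\operatorname{wt}y''+\lambda'',\,\rho)}(y'\otimes\ell')\otimes(y''\otimes\ell'').$$
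This map commutes with every $E_i$. Since $V=\mathbf U^+\xi$, we get $\delta(y\otimes\ell)=J\chi(y)$ for all $y\in V$.

For $x\in\mathbf f$ with $r(x)=\sum x_1\otimes x_2$, we have $\Delta(x^-)=\sum x_2^-\otimes x_1^-\tilde K_{-|x_2|}$. Take $c=x\theta_\infty^{(m)}y$. Then
$$\delta\varphi_w(c)=\Delta(x^-)J\Delta(y^-)(\xi_w'\otimes\xi_w'')=\sum v^{a}\,\varphi_w'(x_2\theta_\infty^{(m')}y_2)\otimes\varphi_w''(x_1\theta_\infty^{(m'')}y_1),$$
where
$$a=(|y_2|,w\lambda'')+m'(\lambda''-w\lambda''-|y_1|,\rho)+(|x_2|,\,w\lambda''+|y_1|-m''\rho).$$
The relevant component of $r(c)$ is $\sum v^{a'}x_1\theta_\infty^{(m'')}y_1\otimes x_2\theta_\infty^{(m')}y_2$, where
$$a'=m'm''-m''(|x_2|,\rho)-m'(|y_1|,\rho)+|x_2|\cdot|y_1|.$$
Finally, $a-a'=e(|x_2|+|y_2|)$. ∎

Call a linear map between spaces with bases *based* if it sends basis elements to basis elements or to zero, injectively on those not sent to zero. Call homogeneous bases $\mathcal B$ of $\dot{\mathbf U}$ and $\tilde{\mathcal B}$ of $\tilde{\mathbf f}$ *matched* if:

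- each $\mathbf f_m$ is spanned by a subset of $\tilde{\mathcal B}$;
- each $M$ has a basis for which $\pi$ and all $\varphi_w$ are based.

**Proposition 3.** Matched bases satisfy the conclusions of Theorem A. At most one $\mathcal B$ is matched with a given $\tilde{\mathcal B}$.

*Proof.* For large $m$ we have $\pi(b)\ne0$, and for large $w$ this basis element lies in the image of the based map $\varphi_w$. This proves part 1. For part 2, compute the coefficient of $\pi'(b')\otimes\pi''(b'')$ in $\delta\pi(b)=\delta\varphi_w(\tilde b)$, once by (2) and once by Lemma 2.

The basis of $M$ consists of the nonzero $\varphi_w(c)$ with $c\in\tilde{\mathcal B}\cap\mathbf f_m$, so it is determined by $\tilde{\mathcal B}$. Suppose $\mathcal B_1$ and $\mathcal B_2$ are both matched with $\tilde{\mathcal B}$, and expand $b\in\mathcal B_1$ in $\mathcal B_2$. For large $m$, the map $\pi$ sends the elements occurring in this expansion to distinct basis elements, and it sends $b$ to a basis element. Hence $b\in\mathcal B_2$. ∎

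## 3. Canonical bases

**Proposition 4.** The canonical bases are matched.

*Proof.* The map $\pi$ is based for the canonical basis of $M$ [L, 25.2].

Transport the bar involution from $\mathbf f_m$ to $\mathbf f\otimes L$. It fixes $b_2^-(b_1\otimes\ell)$ for $b_1,b_2\in\mathbf B$. Let $b\in\mathbf B$, and let $z$ be a canonical basis element of $L$. By (1) and [L, 24.2.1], there is a unique invariant element $b\diamond z$ equal to $b\otimes z$ plus a $v^{-1}\mathbb Z[v^{-1}]$-combination of basis tensors of smaller depth.

By Lemma 1, $\iota(b\diamond z)$ is integral, bar-invariant, and of norm in $1+v^{-1}\mathbb Z[[v^{-1}]]$. So it lies in $\pm\tilde{\mathbf B}$ [L, 14.2.3]. To determine the sign we use the following facts [L, 14.3–14.4], valid for any Cartan datum:

- the space $\tilde{\mathbf f}\theta_i^k$ is spanned by canonical basis elements;
- the rule $c\mapsto c\theta_i^{(k)}$ modulo $\tilde{\mathbf f}\theta_i^{k+1}$ is a bijection from the basis elements outside $\tilde{\mathbf f}\theta_i$ to those in $\tilde{\mathbf f}\theta_i^k\setminus\tilde{\mathbf f}\theta_i^{k+1}$.

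We show that the sign is $+$ by induction on the degree of $b$. If $b=1$ and $z=b_2^-\ell$, then $b_2\theta_\infty^{(m)}\in\tilde{\mathbf B}$. By (1), its preimage contains $1\diamond z$ with coefficient $1$, so the sign is $+$.

If $b\neq1$, choose $i$, $k\ge1$ and $b_0\in\mathbf B$ with $b_0\theta_i^{(k)}\equiv b\not\equiv0$ modulo $\mathbf f\theta_i^{k+1}$. By induction, $c=\iota(b_0\diamond z)\in\tilde{\mathbf B}$. The map $\iota$ commutes with right multiplication by $\mathbf f$, acting on the first tensor factor. Hence $\iota(b\diamond z)$ occurs in $c\theta_i^{(k)}$ with coefficient $1$.

A basis element outside $\tilde{\mathbf f}\theta_i^{k+1}$ occurs in $c\theta_i^{(k)}$ with coefficient $0$ or $1$. It therefore suffices to show that $\iota(b\diamond z)\notin\tilde{\mathbf f}\theta_i^{k+1}$. The space $\mathbf f_m$ is stable under $r_i$ and under right multiplication by $\theta_i$. So the decomposition $\tilde{\mathbf f}=\bigoplus_n(\ker r_i)\theta_i^n$ restricts to it [L, 16.1.2], and $\mathbf f_m\cap\tilde{\mathbf f}\theta_i^{k+1}=\mathbf f_m\theta_i^{k+1}$. Since $b\diamond z\notin\mathbf f\theta_i^{k+1}\otimes L$, the sign is $+$.

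Finally, $\mathrm{ev}_w:\mathbf f\to V$ is based for the canonical bases [K2, §8.2]. The element $\varphi_w\iota(b\diamond z)$ is $\Psi$-invariant and congruent to $\mathrm{ev}_w(b)\otimes z$ modulo the $v^{-1}\mathbb Z[v^{-1}]$-span of the basis tensors. By [L, 24.3.3], it is the corresponding canonical basis element of $M$, or zero if $\mathrm{ev}_w(b)=0$. Thus $\varphi_w$ is based. ∎

## 4. Results quoted from categorification

Categories are $\Bbbk$-linear with graded Hom spaces, finite-dimensional in each degree. We freely adjoin shifts, finite sums and summands, obtaining Krull–Schmidt categories. We write $K(\mathcal C)$ for the split Grothendieck group tensored with $\mathbb Q(v)$, with the convention that $\sum_k\dim\operatorname{Hom}^k(A,A')v^{-k}$ is linear in $[A']$. We use one elementary fact repeatedly.

**(KS)** A full degree-preserving functor sends indecomposables to indecomposables or to zero. Non-isomorphic indecomposables with nonzero images have non-isomorphic images.

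### KLR categories

For $i\ne j$, the polynomial $Q_{ij}(x,y)=Q_{ji}(y,x)$ is homogeneous of degree $-2\,i\cdot j$, where $\deg x=2d_i$ and $\deg y=2d_j$. Its coefficient of $x^{-i\cdot j/d_i}$ is nonzero. Put $Q_{ii}=0$.

The monoidal category $R$ has words $\mathbf i$ in $I$ as objects. It is generated by dots $x:i\to i$ and crossings $\tau:ij\to ji$, of degrees $2d_i$ and $-i\cdot j$. Numbering strands from the left, the relations on $ij$ and $ijk$ are
$$\tau x_1-x_2\tau=x_1\tau-\tau x_2=\delta_{ij},\qquad\tau^2=Q_{ij}(x_1,x_2),$$
$$\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2=\delta_{ik}\frac{Q_{ij}(x_1,x_2)-Q_{ij}(x_3,x_2)}{x_1-x_3}.$$

**(K1)** Choose one reduced diagram for each permutation. These diagrams, with monomials in dots at the source, form a basis. The polynomial representation is faithful [KL1, R1].

**(K2)** We have $K(R)=\mathbf f$, and restriction categorifies $r$. Each indecomposable has a unique shift with bar-invariant class. In the resulting basis, $r$ has coefficients in $\mathbb N[v,v^{-1}]$ [KL1].

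**(K3)** Under the hypotheses of Theorem C, this basis is $\mathbf B$ [VV, R2].

### The 2-category

We use $\mathcal U$ in the normalization of [CL, Br]. Juxtaposition denotes horizontal composition and $\circ$ denotes vertical composition. The category $R$ acts on words in the $E_i$. There are adjunctions
$$\eta:1\to F_iE_i,\quad\varepsilon:E_iF_i\to1,\qquad\quad\eta':1\to E_iF_i,\quad\varepsilon':F_iE_i\to1.$$
At weight $\gamma$, the maps $\eta,\varepsilon'$ have degree $d_i(1+\gamma_i)$, and $\eta',\varepsilon$ have degree $d_i(1-\gamma_i)$. Put
$$\sigma=F_iE_j\varepsilon\circ F_i\tau F_i\circ\eta E_jF_i:\ E_jF_i\to F_iE_j,$$
$$\sigma'=\varepsilon'E_jF_i\circ F_i\tau F_i\circ F_iE_j\eta':\ F_iE_j\to E_jF_i.$$
We need the following relations [CL, Br]. For (U4) see [KL2] and [BE, §7].

**(U1)** The two mates of $x$ agree, and define the dot on $F_i$. Let $\tau^*:F_iF_j\to F_jF_i$ be the mate of $\tau$ under $(\eta,\varepsilon)$. The mate under $(\eta',\varepsilon')$ is $\tau^*$ times a nonzero scalar depending only on $i,j$. Taking mates of the KLR relations shows that $x$ and $-\tau^*$ define an action of $R$ on words in the $F_i$.

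**(U2)** For $i\ne j$, the maps $\sigma,\sigma'$ are mutually inverse up to a nonzero scalar depending only on $i,j$.

**(U3)** Let $i=j$. There is a bubble series $B=B_i(t)=t^{\gamma_i}+\cdots\in\operatorname{End}(1_\gamma)((t^{-1}))$, whose lower coefficients have positive degree. For a series $g(t)$, let $\operatorname{Res}g$ be its coefficient of $t^{-1}$ and $[g]_+$ its polynomial part. Put $\eta_g=[g]_+(x)\circ\eta$ and $\varepsilon_g=\varepsilon\circ[g]_+(x)$, with the dot on either strand, and define $\eta'_g,\varepsilon'_g$ likewise. For every polynomial $p(t)$,
$$\varepsilon'_p\circ\eta=\operatorname{Res}(pB),\qquad\varepsilon_p\circ\eta'=\operatorname{Res}(p/B),\tag{3}$$
$$\sigma'\circ\eta_p=\eta'_{pB},\qquad\varepsilon'_p\circ\sigma=\varepsilon_{pB},\qquad\varepsilon_p\circ\sigma'=-\varepsilon'_{p/B}.\tag{4}$$
Moreover,
$$\mathrm{id}_{EF}+\sigma'\circ\sigma=\sum_{l\ge0}\eta'_{t^{-l-1}B}\circ\varepsilon_{t^l},\qquad\mathrm{id}_{FE}+\sigma\circ\sigma'=\sum_{l\ge0}\eta_{t^{-l-1}/B}\circ\varepsilon'_{t^l}.\tag{5}$$
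These are the bubble, curl and identity decomposition relations.

**(U4)** Bubbles slide: $B_i(t)E_j=g_{ij}(t,x)\circ E_jB_i(t)$, for a series $g_{ij}\in\Bbbk[x]((t^{-1}))$ independent of the weight.

By (U2) and (5), the identity of any word is a sum of 2-morphisms factoring through words $F_{\mathbf a}E_{\mathbf b}$. We call this *straightening*.

We also quote two theorems.

**(ND) Nondegeneracy** ([KL2] and [W3, Theorem A]). The ring $\operatorname{End}(1_\gamma)$ is a polynomial ring on bubbles of positive degree. Both $\operatorname{Hom}(E_{\mathbf i}1_\gamma,E_{\mathbf j}1_\gamma)$ and $\operatorname{Hom}(F_{\mathbf i}1_\gamma,F_{\mathbf j}1_\gamma)$ equal $R(\mathbf i,\mathbf j)\otimes\operatorname{End}(1_\gamma)$. Also $K(\mathcal U)=\dot{\mathbf U}$. This is the only source of our restriction on $\operatorname{char}\Bbbk$.

**(CQ) Cyclotomic categorification** [KK, R2, W2]. Let $C\subset R$ be the ideal generated by $x^{\lambda_i}$ on a rightmost strand of colour $i$, for all $i$. Then $\mathcal V=R/C$ is a 2-representation of $\mathcal U$ in which $E_i$ adds a strand on the left and $x,\tau$ act tautologically. We have $K(\mathcal V)=V$, and the empty word $o$ has class $\xi$.

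## 5. A red strand between two 2-representations

Fix $\zeta$, $m$ and $\lambda=m\rho-\zeta$. Let $\mathcal Y$ be the category of 1-morphisms with source $\zeta$, modulo the positive-degree elements of $\operatorname{End}(1_\zeta)$. Let $\mathcal X$ be the quotient of $\mathcal Y$ by the ideal generated by $Gx^{\lambda_i}\in\operatorname{End}(GE_i1_\zeta)$, for all $i$ and all words $G$. Both are 2-representations.

The assignment $E_{\mathbf i}o\mapsto E_{\mathbf i}1_\zeta$ defines a functor
$$H:\mathcal V\to\mathcal X.$$
It raises weights by $m\rho$ and commutes with $E_i$, $x$ and $\tau$. The bubble series is $t^{-\lambda_i}$ on $o$ and $t^{m-\lambda_i}$ on $1_\zeta$. So (U4) gives
$$B_i(t)H=t^m\,HB_i(t).\tag{6}$$

The category $\mathcal X$ is Webster's categorification of $M$, and Lemmas 5 and 7 are essentially due to him [W1, W3]. We deduce them from (ND) for completeness.

**Lemma 5.** The functor $H$ is fully faithful.

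*Proof.* By (ND), the $E$-words in $\mathcal Y$ form a copy of $R$. Thus $H$ is full, and we must show that the kernel of $R\to\mathcal X$ is $C$.

For $y:E_iE_{\mathbf i}\to E_iE_{\mathbf j}$, define the partial trace
$$\operatorname{tr}(y)=\varepsilon'E_{\mathbf j}\circ F_iy\circ\eta E_{\mathbf i}.$$
The kernel is spanned by composites $f\circ Gx^{\lambda_k}\circ g$. By straightening we may take $G=F_{\mathbf a}E_{\mathbf b}$. Applying the two adjunctions to $g$ and $f$ writes the composite as an iterated partial trace of an element of $C$. It therefore suffices to show that $\operatorname{tr}^{\mathcal Y}(C)\subset C$.

This follows from the identity
$$\operatorname{tr}^{\mathcal Y}(y)\bmod C=\operatorname{tr}^{\mathcal V}(y\,x_1^m).$$
Both sides are bimodule maps for the diagrams on the strands other than the first. By (K1), it suffices to check $y=x_1^k$, and $y=\tau_1$ with both strands coloured $i$. By (3) and (4),
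$$\operatorname{tr}(x_1^k)=\operatorname{Res}(t^kB),\qquad\operatorname{tr}(\tau_1x_1^k)=[t^kB]_+(x),$$
with $B$ placed in the leftmost region. By (U4), the series $B$ on an $E$-word of $\mathcal Y$ reduces to $t^m$ times the corresponding series in $\mathcal V$. The identity follows. ∎

Add a "red" colour $\bullet$ to $I$, with
$$\bullet\cdot\bullet=2,\qquad i\cdot\bullet=-md_i,\qquad Q_{i\bullet}(x,z)=x^m-z^{md_i}.$$
Let $T$ be the part of this KLR category with exactly one red strand, modulo the red dot, which is central. Write its words as $(\mathbf i|\mathbf j)$.

Define natural transformations, both of degree $md_i$, by
$$\alpha=F_iH\varepsilon\circ\eta HF_i:\ HF_i\to F_iH,\qquad\beta=\varepsilon'HF_i\circ F_iH\eta':\ F_iH\to HF_i .$$

**Proposition 6.** There is a degree-preserving functor from $T$ to the category of functors $\mathcal V\to\mathcal X$, sending $(\mathbf i|\mathbf j)$ to $F_{\mathbf i}HF_{\mathbf j}$. Black dots and crossings act by $x$ and $-\tau^*$. Crossings with the red strand act by $\alpha$ and $\beta$.

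*Proof.* The maps $\alpha,\beta$ are the two mates of the equality $HE_i=E_iH$. Hence
$$\varepsilon H\circ E\alpha=H\varepsilon,\qquad\alpha E\circ H\eta=\eta H,\tag{7}$$
$$H\varepsilon'\circ\beta E=\varepsilon'H,\qquad E\beta\circ\eta'H=H\eta',\qquad H\sigma'\circ\beta E=E\beta\circ\sigma'H.\tag{8}$$
Since $H$ commutes with $x$ and $\tau$, (U1) shows that dots and black crossings slide through $\alpha$ and $\beta$. The remaining relations of $T$ are
$$\beta\circ\alpha=x^m,\qquad\alpha\circ\beta=x^m,\tag{9}$$
and, on $F_iHF_j$,
$$F_j\beta\circ\tau^*H\circ F_i\alpha-\alpha F_i\circ H\tau^*\circ\beta F_j=\delta_{ij}\sum_{k+l=m-1}x^lHx^k.\tag{10}$$

We first prove three identities:
$$\beta E\circ\eta H=H\eta_{t^m},\tag{11}$$
$$H\varepsilon\circ E\beta=\varepsilon_{t^m}H,\tag{12}$$
$$\beta E_j\circ\sigma H-H\sigma\circ E_j\beta=\delta_{ij}\sum_{k+l=m-1}H\eta_{t^k}\circ\varepsilon_{t^l}H.\tag{13}$$
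Below, $B$ denotes the bubble series of $\mathcal V$, acting on $H$. By (6), the series of $\mathcal X$ acts on $H$ as $t^mB$.

By (5), a map into $HFE$ is determined by its composites with $H\sigma'$ and all $H\varepsilon'_p$. Similarly, a map out of $EFH$ is determined by its composites with $\sigma'H$ and all $\eta'_pH$. We compute these composites using (3), (4) and (8).

*Proof of (11).* Composing either side with $H\varepsilon'_p$ gives $\operatorname{Res}(t^mpB)$. Composing either side with $H\sigma'$ gives $H\eta'_{t^mB}$.

*Proof of (12).* Precomposing either side with $\eta'_pH$ gives $\operatorname{Res}(p/B)$. Precomposing either side with $\sigma'H$ gives $-\varepsilon'_{1/B}H$.

*Proof of (13).* For $i\ne j$, use (U2) and the last identity in (8). Now let $i=j$. Compose the left side with $H\varepsilon'_p$. By (4), (8) and (12), the result is $\varepsilon_gH$, where
$$g=[t^mpB]_+-t^m[pB]_+=\sum_{k+l=m-1}\operatorname{Res}(t^kpB)\,t^l.$$
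By (3), the right side gives the same result.

Next compose the left side with $H\sigma'$. By (5), (8) and (12), two terms $E\beta$ cancel and we obtain
$$\sum_{l\ge0}H\eta'_{t^{m-l-1}B}\circ\varepsilon_{t^l}H-\sum_{l\ge0}H\eta'_{t^{-l-1}B}\circ\varepsilon_{t^{l+m}}H=\sum_{k+l=m-1}H\eta'_{t^kB}\circ\varepsilon_{t^l}H .$$
By (4), the right side again gives the same result. This proves (13).

Naturality gives
$$\beta\circ\alpha=HF\varepsilon\circ(\beta E\circ\eta H)F,\qquad\alpha\circ\beta=F(H\varepsilon\circ E\beta)\circ\eta FH.$$
So (9) follows from (11), (12) and the zigzag identity.

Finally, apply to (13) the operation
$$f\longmapsto F_jHF_i\varepsilon\circ F_jfF_j\circ\eta F_iHF_j.$$
By (7), the two terms on the left become the two terms on the left of (10). The term $H\eta_{t^k}\circ\varepsilon_{t^l}H$ becomes $x^lHx^k$. This proves (10). ∎

**Lemma 7.** We have $K(\mathcal X)=M$. The quotient functor from $\mathcal U1_\zeta$ induces $\pi$, and $[HN]=[N]\otimes\ell$.

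*Proof.* Since $F_io=0$, relation (9) gives $x^m=0$ on $F_i1_\zeta$. A cyclotomic nilHecke algebra of level $m$ on $m+1$ strands is zero, so $F_i^{m+1}1_\zeta=0$. Likewise $E_i^{\lambda_i+1}1_\zeta=0$. By (KS) and the description of $\ker\pi$, we obtain a surjective module map $M\to K(\mathcal X)$. It sends $[N]\otimes\ell$ to $[HN]$, as one checks on $E$-words.

For $N\in\mathcal V$ of a fixed weight, let $q_N$ and $p_N$ be the functionals on $V$ and $M$ given by the graded dimensions of $\operatorname{Hom}(N,-)$ and $\operatorname{Hom}(HN,-)$. Let $\mathrm{pr}:M\to V$ take the coefficient of $\ell$. We claim that $p_N=q_N\circ\mathrm{pr}$.

This holds on $V\otimes\ell$ by Lemma 5. If $N$ has weight $\gamma$, adjunction gives
$$p_N(F_in)=v_i^{-1-\gamma_i-m}p_{E_iN}(n),\qquad q_N(F_iy)=v_i^{-1-\gamma_i}q_{E_iN}(y).$$
Also $\mathrm{pr}(F_in)=v_i^{-m}F_i\,\mathrm{pr}(n)$. The claim follows because $M=\mathbf U^-(V\otimes\ell)$.

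The common kernel of the $q_N$ is a proper submodule of $V$, hence zero. So the kernel of $M\to K(\mathcal X)$ is a submodule contained in $\ker\mathrm{pr}$. If a nonzero element of $M$ has minimal depth $d>0$, then some $E_i$ sends it to an element of minimal depth $d-1$, because $L$ is simple. Thus $\ker\mathrm{pr}$ contains no nonzero submodule. ∎

## 6. Fullness

Let $o_w\in\mathcal V$ be obtained from $o$ by the divided powers that produce $\xi_w$ from $\xi$ along a reduced expression of $w$.

**Lemma 8.** Every morphism $F_{\mathbf i}o_w\to F_{\mathbf j}o_w$ comes from $R(\mathbf i,\mathbf j)$.

*Proof.* We prove two statements by induction on the length of $w$: that $\operatorname{End}(o_w)=\Bbbk$, and that for all 1-morphisms $G',G$, every morphism $G'o_w\to Go_w$ is the value of a 2-morphism. By (ND), these imply the lemma. By adjunction we may take $G'=1$.

For $w=1$, straightening and adjunction reduce the second statement to morphisms between $E$-words, where it is clear.

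For the inductive step, write $A=o_w$ and $A'=o_{s_iw}=E_i^{(n)}A$. The weight $\gamma$ of $A'$ has $\gamma_i=n$. From $K(\mathcal V)=V$ we get $E_iA'=0$ and $F_i^{(n)}A'\cong A$. The functors $E_i^{(n)}$ and $F_i^{(n)}$ are adjoint up to shift, so $\operatorname{End}(A')=\Bbbk$.

Let $f:A'\to GA'$. By induction, $f$ is the value at $A$ of a 2-morphism $E_i^{(n)}\to GE_i^{(n)}$. By adjunction, $f=g_{A'}\circ h$ for a 2-morphism $g:E_i^{(n)}F_i^{(n)}1_\gamma\to G$ and a morphism $h:A'\to E_i^{(n)}F_i^{(n)}A'$. The identity
$$E_i^{(n)}F_i^{(n)}1_\gamma=\sum_{k=0}^n{n\brack k}_iF_i^{(k)}E_i^{(k)}1_\gamma$$
in $K(\mathcal U)$ gives a split inclusion $s:1_\gamma\to E_i^{(n)}F_i^{(n)}1_\gamma$ whose complement kills $A'$. Thus $s_{A'}$ is invertible, and
$$f=(g\circ s)_{A'}\circ(s_{A'}^{-1}\circ h).$$
The last factor is an endomorphism of $A'$, hence a scalar. ∎

**Proposition 9.** The functor $\Phi_w:T\to\mathcal X$ given by $(\mathbf i|\mathbf j)\mapsto F_{\mathbf i}HF_{\mathbf j}o_w$ is full.

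*Proof.* We first record a factorization in $T$. Every morphism $(\mathbf c|\mathbf l)\to(\mathbf j|\mathbf l')$ is a linear combination of composites
$$(\mathbf c|\mathbf l)\xrightarrow{D_1\mathbf l}(\mathbf c'|\mathbf p\mathbf l)\xrightarrow{(\mathbf c'|y)}(\mathbf c'|\mathbf q\mathbf l')\xrightarrow{D_2\mathbf l'}(\mathbf j|\mathbf l'),\tag{14}$$
where $D_1:(\mathbf c|\varnothing)\to(\mathbf c'|\mathbf p)$, $y\in R$ and $D_2:(\mathbf c'|\mathbf q)\to(\mathbf j|\varnothing)$. This follows from (K1), since each permutation has a reduced diagram built in three stages:

1. Among the strands starting left of the red strand, sort those that also end on the left, and move the others across it.
2. Put all strands now on the right into their final relative order.
3. Move those that must end on the left across the red strand and into place.

For $N,N'\in\mathcal V$, call a morphism $F_{\mathbf i}HN\to F_{\mathbf j}HN'$ *standard* if it is a linear combination of composites
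$$F_{\mathbf i}HN\xrightarrow{D_N}F_{\mathbf c}HF_{\mathbf k}N\xrightarrow{F_{\mathbf c}H(h)}F_{\mathbf c}HF_{\mathbf l}N'\xrightarrow{D'_{N'}}F_{\mathbf j}HN',$$
with $D,D'$ in $T$ and $h$ in $\mathcal V$. We claim that every morphism is standard. The proposition then follows: when $N$ and $N'$ are $F$-words applied to $o_w$, Lemma 8 shows that $h$ comes from $R$.

We induct on the length of $\mathbf i$, for all $N,N',\mathbf j$ at once. A morphism $HN\to F_{\mathbf j}HN'$ is adjoint to a morphism $HE_{\mathbf j^{\rm rev}}N\to HN'$, which lies in the image of $H$. By (7), the original morphism is $H(h)$ followed by maps $\alpha$, for some $h:N\to F_{\mathbf j}N'$. So it is standard.

Now put $A=F_{\mathbf i}HN$ and $A'=F_{\mathbf j}HN'$, and let $f:F_iA\to A'$. Write $f=\varepsilon'_{A'}\circ F_ig$ with $g:A\to E_iA'$. By (U2) and (5), $g$ is a sum of composites $s\circ g'$, where $s$ has one of two forms:

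- **(a)** $s:F_{\mathbf j'}HN'\to E_iA'$, where $\mathbf j'$ omits one letter $i$ of $\mathbf j$. Here $s$ is a dotted cup $\eta'$ at that position, followed by maps $\sigma'$ moving $E_i$ to the far left.
- **(b)** $s:F_{\mathbf j}HE_iN'=F_{\mathbf j}E_iHN'\to E_iA'$, a composite of maps $\sigma'$.

In both cases $g'$ is standard by induction, and hence so is $F_ig'$. By (U1), the map $\varepsilon'F_j\circ F_i\sigma'$ is a scalar multiple of $F_j\varepsilon'\circ\tau^*E_i$. We use this repeatedly to simplify $\varepsilon'_{A'}\circ F_is$.

In case (a), it becomes a multiple of a product of dots and crossings on the $F$-strands left of $H$. The corresponding term of $f$ is therefore standard.

In case (b), it becomes a multiple of a product of such crossings followed by $F_{\mathbf j}\varepsilon'HN'$. By (8), $\varepsilon'H=H\varepsilon'\circ\beta E_i$. So the corresponding term of $f$ is a linear combination of composites
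$$F_{\mathbf j}H(\varepsilon'_{N'})\circ D''_{E_iN'}\circ F_{\mathbf c}H(h)\circ D_N,$$
with $h:F_{\mathbf k}N\to F_{\mathbf l}E_iN'$ and $D'':(\mathbf c|\mathbf l)\to(\mathbf j|i)$. Factor $D''$ as in (14). By naturality, $D_1$ can be performed before $h$, and $D_2$ after $\varepsilon'_{N'}$. What remains between them is $F_{\mathbf c'}H$ applied to the morphism $F_{\mathbf q}\varepsilon'_{N'}\circ y\circ F_{\mathbf p}h$ of $\mathcal V$. So this term is standard too. ∎

## 7. Proofs of the theorems

Let $\tilde R$ be the KLR category of the cone. Let $\mathcal C_m\subset\tilde R$ be the full subcategory generated by the objects $\mathbf i\,\infty^{(m)}\mathbf j$, where $\mathbf i,\mathbf j$ are words in $I$, under shifts, sums and summands.

**Lemma 10.** There is a full functor $\mathcal C_m\to T$ with $\mathbf i\,\infty^{(m)}\mathbf j\mapsto(\mathbf i|\mathbf j)$. Moreover, $K(\mathcal C_m)=\mathbf f_m$.

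*Proof.* Put $S=\Bbbk[z_1,\dots,z_m]^{\mathfrak S_m}$ and $q_i(x)=\prod_a(x-z_a^{d_i})\in S[x]$. Let $T_S$ be the $S$-linear category presented like $T$, with $q_i(x)$ in place of $x^m$. This is a "redotted" Webster algebra in the sense of Khovanov and Sussan.

Replace the red strand by $m$ parallel strands coloured $\infty$. We claim that this defines a functor $T_S\to\tilde R$ whose image commutes with the nilHecke algebra $\mathrm{NH}_m$ on those strands.

To check this, use the faithful polynomial representation in which $\infty i\to i\infty$ swaps the variables, and $i\infty\to\infty i$ swaps them and multiplies by $x-z^{d_i}$. Label black variables and $\infty$-variables separately. The two cabled crossings then act by $1$ and by $q_i(x)$. Together with the black generators, these are the usual polynomial operators for the KLR relations defining $T_S$. They commute with $\mathrm{NH}_m$ because $q_i$ is symmetric in the $z_a$.

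Consider a colour-preserving permutation between two words whose $\infty$-strands form a single block. It factors uniquely, with lengths adding, into a permutation of the block and a cabled permutation. By (K1), the map
$$T_S\big((\mathbf i|\mathbf j),(\mathbf i'|\mathbf j')\big)\otimes_S\mathrm{NH}_m\longrightarrow\tilde R(\mathbf i\,\infty^m\mathbf j,\ \mathbf i'\infty^m\mathbf j')$$
takes the standard spanning set to a basis, so it is an isomorphism. Since $\mathrm{NH}_m$ is a matrix algebra over $S$, cutting by a primitive idempotent gives $\mathcal C_m\simeq T_S$.

Now $T=T_S/S_{>0}$, which gives the required full functor. The elements of $S_{>0}$ are central of positive degree, and Hom spaces are bounded below in degree. So no nonzero object is killed, and (KS) gives $K(\mathcal C_m)\cong K(T)$. By (K2) for the datum $I\sqcup\{\bullet\}$, the space $K(T)$ is spanned by the words $(\mathbf i|\mathbf j)$. Hence $K(\mathcal C_m)$ is spanned by the elements $\theta_{\mathbf i}\theta_\infty^{(m)}\theta_{\mathbf j}$. ∎

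**Proposition 11.** The orthodox bases are matched.

*Proof.* By Lemma 10, $\mathbf f_m$ is spanned by orthodox basis elements. The composite $\mathcal C_m\to T\to\mathcal X$ is full by Proposition 9 and Lemma 10, and it induces $\varphi_w$ by Lemma 7.

The images of the $\varphi_w$ exhaust $M$. By (KS), every indecomposable of $\mathcal X$ therefore has a shift with class $\varphi_w(c)$, for some $w$ and some orthodox basis element $c$. This class is $\Psi$-invariant, which determines the shift. Give $M$ the basis of these classes. By (KS), each $\varphi_w$ is based.

The functor inducing $\pi$ is also full, so it remains only to compare shifts. Let $P$ be an indecomposable 1-morphism with source $\zeta$. For each large $m$, the element $\pi[P]$ is a power of $v$ times a basis element. Hence $\overline{[P]}-v^{2k}[P]\in\ker\pi$ for a unique integer $k$. The kernels decrease with $m$, so $k$ is independent of $m$. Their intersection is zero, so $v^k[P]$ is bar-invariant.

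Thus $P$ has a unique shift with bar-invariant class. For every $m$, the image of this class is $\Psi$-invariant. By (KS), $\pi$ is based. ∎

**Proof of Theorem A.** Combine Proposition 3 with Propositions 4 and 11. ∎

**Proof of Theorem B.** Choose $m',m''$ large, and then $w$ large, so that all three lifts exist. Apply Theorem A, and (K2) for the cone. ∎

**Proof of Theorem C.** The cone is symmetric and $Q_{i\infty}=x-z$. By (K3), the orthodox basis of $\tilde{\mathbf f}$ is $\tilde{\mathbf B}$. By Propositions 4 and 11, the canonical and orthodox bases of $\dot{\mathbf U}$ are both matched with $\tilde{\mathbf B}$. They coincide by Proposition 3. ∎
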